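\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Anderson localization for speckle and other non-monotone\\ random potentials of infinite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

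\begin{document}
\maketitle

\begin{abstract}
We prove that the Schr\"odinger operator on $\R$ with a laser speckle potential almost surely has pure point spectrum and exponentially decaying eigenfunctions, at all energies and for every non-zero coupling. Its ``effective mobility edges'' are therefore not spectral transitions. We obtain the same conclusion for general nonlinear functions of smooth Gaussian processes, and for Poisson potentials whose repulsive impurities have any integrable power-law tail. Spectral averaging does not apply directly to these models: they can be analytic, so that no local modification is allowed, and they are not monotone in the randomness. We remove the first obstacle by adapting a Cameron--Martin shift argument of Severo from percolation theory, and the second by virial identities.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $V$ be a stationary, ergodic and continuous random potential on $\R$, and consider the operator
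$$H_V\coloneqq-\frac{d^2}{dx^2}+V \quad\text{on } L^2(\R).$$
Let $T(x,y;z)$ be the matrix which maps $(\psi(y),\psi'(y))$ to $(\psi(x),\psi'(x))$ for every solution of
\begin{equation}\label{eq:ode}
-\psi''+V\psi=z\psi,
\end{equation}
and let $\gamma(z)\coloneqq\lim_{x\to\infty}x^{-1}\E\log\|T(x,0;z)\|$ be the \emph{Lyapunov exponent}. We write $r_\psi\coloneqq(|\psi|^2+|\psi'|^2)^{1/2}$. We say that $H_V$ is \emph{completely localized} if, almost surely, it has an orthonormal basis of eigenfunctions, and every eigenfunction $\psi$, with eigenvalue $E$, satisfies
$$\lim_{|x|\to\infty}\frac{\log r_\psi(x)}{|x|}=-\gamma(E)<0.$$

We have two main examples in mind. The first is the \emph{speckle potential} $V=\lambda(f_1^2+f_2^2)$, where $f_1,f_2$ are independent stationary Gaussian processes with covariance $\sin(x)/x$. It is the intensity of laser light scattered by a rough plate with a rectangular aperture, and it is the disorder in which Billy et al.~\cite{Bil08} observed the localization of matter waves. Its Fourier transform has compact support, so the Born approximation to $\gamma(E)$ vanishes above a threshold, called an effective mobility edge \cite{SP07}. Higher order expansions and simulations predict that states remain localized beyond this threshold \cite{GK09,Lug09}. The second example is the \emph{Poisson potential} $V=\sum_X u(\cdot-X)$, where $X$ runs over a Poisson process. It is a basic model of an amorphous solid, see the survey \cite{LMW03}.

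Pure point spectrum on the line was first established by Goldsheid, Molchanov \& Pastur \cite{GMP77}, for functions of a diffusion. A flexible approach, known as \emph{spectral averaging}, was then found by Kotani \cite{Kot86} and developed in \cite{SW86,KS87}. Stolz \cite{Sto95} and Buschmann \& Stolz \cite{BuS01} extended it to Poisson potentials with compactly supported $u$. Other methods cover Bernoulli alloys \cite{DSS02} and white noise \cite{DL24}, and pure point spectrum has recently been announced for the lattice Anderson model in two dimensions \cite{OAI26}. In each of these models, the potential in a bounded region is still random once the potential outside is known.

This is false for the speckle potential, which is an entire function, and for Poisson potentials such as the one with $u(x)=(1+x^2)^{-1}$. Potentials of this kind were called \emph{random but deterministic} by Kirsch, Kotani \& Simon \cite{KKS85}. Absolutely continuous spectrum was excluded for several of them in \cite{KKS85,Kot85}, by arguments that do not rule out singular continuous spectrum. Multi-scale analysis does allow for infinite range, but it has been applied near spectral edges. For instance, Fischer, Leschke \& M\"uller \cite{FLM00} and Ueki \cite{Uek04} proved localization at sufficiently negative energies for certain Gaussian potentials, in any dimension. We know of no earlier proof of complete localization for either of our two examples.

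Let $f=(f_1,\dots,f_m)$, $m\geq1$, consist of independent copies of a real, centered, stationary and continuous Gaussian process, with covariance $\kappa(x)=\int e^{ikx}\rho(dk)$. Let $U$ be the open set of frequencies having a neighbourhood on which $\rho$ dominates a positive multiple of Lebesgue measure. We consider the following conditions.
\begin{enumerate}[I]
\item\label{a:1} \emph{(Ergodicity)} The measure $\rho$ is non-zero and has no atoms.
\item\label{a:2} \emph{(Open spectrum)} $\rho(U^c)=0$.
\item\label{a:3} \emph{(Soft edges)} $\int k^4\rho(dk)<\infty$ and, for some $\varepsilon\in(0,1)$,
$$\int_{\{\dist(k,U^c)\leq\delta\}}(1+k^2)\,\rho(dk)=O(\delta^{2+2\varepsilon})\quad\text{as }\delta\to0.$$
\end{enumerate}
The first two hold whenever $\rho\neq0$ has a piecewise continuous density. In particular, the next theorem applies to the speckle potential described above.

\begin{theorem}\label{thm:speckle}
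Suppose that \ref{a:1} and \ref{a:2} hold, and let $V=\lambda|f|^2$ with $\lambda\in\R\setminus\{0\}$. Then $H_V$ is completely localized.
\end{theorem}

When the spectrum has soft edges, the form of the nonlinearity is irrelevant.

\begin{theorem}\label{thm:general}
Suppose that \ref{a:1}, \ref{a:2} and \ref{a:3} hold. Let $F\in C^1(\R^m,\R)$ be non-constant with polynomially bounded gradient, and let $V=F(f)$. Then $H_V$ is completely localized.
\end{theorem}

The method is not tied to Gaussian measures.

\begin{theorem}\label{thm:poisson}
Let $u\in C^1(\R)$ be non-zero and tend to $0$ at $\pm\infty$. Suppose that $xu'(x)\leq0$ for all $x$, and that $u'(x)=O(|x|^{-\beta})$ for some $\beta>2$. Let $\omega$ be a Poisson process of any constant positive intensity, and let $V=\sum_{X\in\omega}u(\cdot-X)$. Then $H_V$ is completely localized.
\end{theorem}

This includes $u(x)=\lambda(1+x^2)^{-s/2}$ for all $\lambda>0$ and $s>1$, which is the full range of exponents for which the sum converges.

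\begin{remark}\label{rem:assumptions}
Assumption~\ref{a:3} holds if $\kappa\in C^4$ and $U=\R$, as for the Bargmann--Fock and Cauchy kernels. It also holds for every Schwartz covariance, whatever its sign and its spectral gaps. To see this, let $g\geq0$ be the spectral density, so that $U^c=\{g=0\}$. Within distance $\delta$ of a zero at which $g''\leq\delta^{1/2}$, we have $g\leq C\delta^{5/2}$. The other zeros are $c\delta^{1/2}$-separated, and $g\leq C\delta^2$ within distance $\delta$ of them. So $\{\dist(k,U^c)\leq\delta\}$ has $\rho$-measure at most $C\delta^{5/2}$ in each unit interval. Using this for $|k|\leq\delta^{-1/12}$, and the decay of $g$ elsewhere, bounds the integral in \ref{a:3} by $C\delta^{9/4}$.

We do not treat general $F$ when the spectrum has sharp edges, nor attractive Poisson impurities. The proofs are qualitative and do not give dynamical localization.
\end{remark}

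Spectral averaging starts from the observation that, when $\gamma>0$ almost everywhere, the energies without exponentially decaying solutions form a random set $N$ of Lebesgue measure zero. One then varies the potential on a bounded interval. This leaves $N$ unchanged and, if the variation is monotone, it moves the spectral measure off $N$. For our potentials, local variations may be singular with respect to the law of $V$. Moreover, shifting $f$ or displacing an impurity raises $V$ in some places and lowers it in others.

The first difficulty is the analogue of the failure of finite energy in the percolation of analytic Gaussian fields. Severo \cite{Sev24} overcame that failure in his proof of uniqueness of the unbounded component. He shifts the field by a Schwartz function in its Cameron--Martin space, and shows by a first moment bound that the tail of the shift does not affect connectivity near infinity. We transplant this idea. His Kac--Rice bound is replaced by an integral over the energy (Lemma~\ref{lem:moment}), and his ``global equivalence'' by the exact invariance of a suitably enlarged null set $N$ (Lemmas~\ref{lem:equiv} and~\ref{lem:null}).

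The second difficulty does not arise in \cite{Sev24}, where the shift acts monotonically. Without monotonicity, averaging only tells us that the states with energy in $N$ exert no force on the medium (Proposition~\ref{prop:force}). We then use stationarity to show that such states do not exist (Proposition~\ref{prop:weight}).

\section{Preliminaries}\label{sec:prelim}

Write $\jp{x}\coloneqq1+|x|$, and $|A|$ for the Lebesgue measure of $A\subset\R$. Let $\cV$ be the set of continuous $V:\R\to\R$ with $V(x)=O(\jp{x}^\delta)$ for every $\delta>0$, equipped with locally uniform convergence. Set
$$M_V(x)\coloneqq1+\sup_{[x-1,x+1]}|V|.$$
The potentials of Theorems~\ref{thm:speckle}--\ref{thm:poisson} are ergodic and $M_V(0)$ has moments of all orders, so they lie in $\cV$ almost surely. Constants $c,C\in(0,\infty)$ may depend on a bound for the energies involved. Any solution of \eqref{eq:ode} satisfies
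\begin{equation}\label{eq:local}
\int_x^{x+1}|\psi|^2\geq c\,M_V(x)^{-3}\,r_\psi(x)^2.
\end{equation}
Indeed, on $[x,x+\delta]$ with $\delta=c_0/M_V(x)$ and $c_0$ small, $\psi$ differs from its tangent line at $x$ by at most $Cc_0^2(|\psi(x)|+\delta|\psi'(x)|)$.

We recall some Weyl--Titchmarsh theory, see \cite[Chapter 9]{Tes14} and \cite[Chapter III]{CL90}. Each $V\in\cV$ is in the limit point case at $\pm\infty$. For $z=E+i\eta$ with $\eta>0$, let $\psi_\pm$ be non-zero solutions that are square integrable at $\pm\infty$. The functions $m_\pm(x;z)\coloneqq\pm\psi_\pm'(x)/\psi_\pm(x)$ are Herglotz, i.e.~holomorphic in $z$ with positive imaginary part. Since $\Im(\overline{\psi_+}\psi_+')(x)=\eta\int_x^\infty|\psi_+|^2$, \eqref{eq:local} gives
\begin{equation}\label{eq:weyl}
\min\big\{\Im m_+(x;z),\ \Im(-1/m_+(x;z))\big\}\geq c\,\eta\,M_V(x)^{-3}.
\end{equation}
The Green function $G_V(x,y;z)$ is symmetric, equals $-1/(m_++m_-)$ on the diagonal, and satisfies $\eta\int|G_V(x,y;z)|^2dy=\Im G_V(x,x;z)$.

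The \emph{spectral matrix} $\Sigma_V$ is a measure on $\R$ with values in the non-negative $2\times2$ matrices. Its diagonal entries are the measures representing the Herglotz functions $-1/(m_++m_-)$ and $(1/m_++1/m_-)^{-1}$ at $x=0$. Its trace $\sigma_V$ has the same null sets as the spectral resolution of $H_V$, and \eqref{eq:weyl} at $z=i$ yields
\begin{equation}\label{eq:mass}
\int\frac{\sigma_V(dE)}{1+E^2}\leq CM_V(0)^3.
\end{equation}
The map $V\mapsto\Sigma_V$ is continuous from $\cV$ to the vague topology, because $m_\pm$ depend continuously on $V$. Translations act by $\Sigma_{V(x+\cdot)}(dE)=T(x,0;E)\Sigma_V(dE)T(x,0;E)^t$. We denote by $\mu_{V,x}$ the upper left entry of this matrix. Then $\Im G_V(x,x;z)=\int\eta|E'-z|^{-2}\mu_{V,x}(dE')$ and, for Borel sets $A$ and bounded functions $D\geq0$,
\begin{equation}\label{eq:trace}
\tr\big(D^{1/2}\mathbf 1_A(H_V)D^{1/2}\big)=\int D(x)\,\mu_{V,x}(A)\,dx.
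\end{equation}
Finally, diagonalizing $d\Sigma_V/d\sigma_V$ produces real solutions $\psi_{1,E},\psi_{2,E}$ at energy $E$, not both zero, such that the diagonal entries of $\Sigma_{V(x+\cdot)}(dE)$ are
\begin{equation}\label{eq:expansion}
\sum_{i=1,2}\psi_{i,E}(x)^2\,\sigma_V(dE)\quad\text{and}\quad\sum_{i=1,2}\psi_{i,E}'(x)^2\,\sigma_V(dE).
\end{equation}

Our first moment bound says that, on average over the energy, $\psi_+$ hardly grows from left to right, however long the interval.

\begin{lemma}\label{lem:moment}
For every bounded interval $I$ there is $C$ such that, for all $V\in\cV$, $s\leq y$ and $\eta\in(0,1]$, the solutions $\psi_+$ at $E+i\eta$ satisfy
$$\int_I\frac{r_{\psi_+}(y)^2}{r_{\psi_+}(s)^2}\,dE\leq CM_V(y)^3.$$
\end{lemma}

\begin{proof}
Let $\chi$ solve \eqref{eq:ode} with $\chi(s)=1$ and $\chi'(s)=-i$. Then $\Im(\overline\chi\chi')(y)=-1-\eta\int_s^y|\chi|^2\leq-1$. So $\tilde m\coloneqq-\chi'(y)/\chi(y)$ satisfies $\Im\tilde m\geq|\chi(y)|^{-2}$, and $g\coloneqq-1/(m_+(y)+\tilde m)$ is Herglotz. Evaluating the Wronskian of $\chi$ and $\psi_+$ at $y$ and at $s$, we get
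$$\Im g\geq\frac{1}{|\chi(y)|^2|m_+(y)+\tilde m|^2}=\frac{|\psi_+(y)|^2}{|\psi_+'(s)+i\psi_+(s)|^2}\geq\frac{|\psi_+(y)|^2}{2r_{\psi_+}(s)^2}.$$
As $\Im g$ is positive and harmonic, \eqref{eq:weyl} gives
$$\frac1\pi\int\frac{\Im g(E+i\eta)}{1+E^2}\,dE\leq\Im g(i+i\eta)\leq\frac1{\Im m_+(y;i+i\eta)}\leq CM_V(y)^3.$$
This bounds the contribution of $|\psi_+(y)|^2$. The same computation with $-1/m_+$ and $-1/\tilde m$ in place of $m_+$ and $\tilde m$ bounds that of $|\psi_+'(y)|^2$.
\end{proof}

From now on, $\gamma$ is the Lyapunov exponent of the model under study, regarded as a fixed function. Given any $V\in\cV$, we call $E\in\R$ \emph{stable at $+\infty$} if there is a real solution $\psi\neq0$ at energy $E$ such that
\begin{gather}
\lim_{x\to+\infty}x^{-1}\log r_\psi(x)=-\gamma(E)<0,\label{eq:stable1}\\
\int_0^\infty Q_\psi(y)\jp{y}^{-\alpha}dy<\infty\ \text{ for all }\alpha>2,\quad\text{where }Q_\psi(y)\coloneqq1+\int_0^y\frac{r_\psi(y)^2}{r_\psi(s)^2}\,ds.\label{eq:stable2}
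\end{gather}
Stability at $-\infty$ is defined by reflection. Let $N(V)$ be the set of energies that fail to be stable at one end or both. It is unchanged when $V$ is translated. A solution satisfying \eqref{eq:stable1} is unique up to a scalar, by constancy of the Wronskian. Hence $\{(V,E):E\in N(V)\}$ is Borel, by the Lusin--Souslin theorem.

Let $\cW_\alpha$ be the Banach space of real continuous functions with finite norm $\sup_x\jp{x}^\alpha|W(x)|$. The next lemma is our version of \cite[Lemma 2.2]{Sev24}. Property \eqref{eq:stable1} alone is known to survive exponentially decaying perturbations, see \cite[Theorem 1.9]{KLS03}, whose proof also uses variation of constants. A band-limited shift cannot decay exponentially, and this is the reason for adding \eqref{eq:stable2}.

\begin{lemma}\label{lem:equiv}
If $V\in\cV$ and $W\in\cW_\alpha$ for some $\alpha>2$, then $N(V+W)=N(V)$.
\end{lemma}

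\begin{proof}
By symmetry, it suffices to show that if $E$ is stable at $+\infty$ for $V$, then it is so for $V+W$. Let $\psi$ be as in the definition, $\Psi=(\psi,\psi')^t$ and $r=r_\psi$. Write \eqref{eq:ode} as $Y'=\mathsf AY$ with $\mathsf A=\left(\begin{smallmatrix}0&1\\V-E&0\end{smallmatrix}\right)$, and put $\Lambda(y)=\sup_{[0,y]}\|\mathsf A\|\geq1$. We claim that
\begin{equation}\label{eq:transfer}
\|T(x,y;E)\|\leq C\Lambda(y)Q_\psi(y)\,\frac{r(x)}{r(y)},\qquad 0\leq x\leq y.
\end{equation}
Take a real solution with $|Y(y)|=1$ and write $Y=ae+be^\perp$, where $e=\Psi/r$ and $e^\perp$ is its rotation by $\pi/2$. The Wronskian $br$ is constant, and
$$(a/r)'=\big(e\cdot\mathsf Ae^\perp+e^\perp\cdot\mathsf Ae\big)\,b/r.$$
It follows that $|b(x)|\leq r(y)/r(x)$ and $|a(x)|\leq2\Lambda(y)Q_\psi(y)\,r(x)/r(y)$. It remains to check that $r(y)^2/r(x)^2\leq C\Lambda(y)Q_\psi(y)$. On $[0,y]$ we have $|(\log r)'|\leq\Lambda(y)$. This settles the case $y-x\leq1/\Lambda(y)$, and in the other case we restrict the integral defining $Q_\psi(y)$ to $[x,x+1/\Lambda(y)]$. Thus \eqref{eq:transfer} holds.

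Let $\mathsf B=\left(\begin{smallmatrix}0&0\\W&0\end{smallmatrix}\right)$ and consider the equation
$$Y(x)=\Psi(x)-\int_x^\infty T(x,y;E)\,\mathsf B(y)\,Y(y)\,dy$$
for continuous functions on $[x_0,\infty)$, with the norm $\sup|Y|/r$. By \eqref{eq:transfer}, the integral operator has norm at most $C\int_{x_0}^\infty\Lambda Q_\psi|W|$. Since $\Lambda$ grows more slowly than any power, \eqref{eq:stable2} makes this at most $1/3$ for large $x_0$. So there is a solution with $|Y-\Psi|\leq r/2$, and it satisfies $Y'=(\mathsf A+\mathsf B)Y$. We obtain a solution for $V+W$ whose amplitude is comparable to $r$ on $[0,\infty)$. It inherits \eqref{eq:stable1} and \eqref{eq:stable2}.
\end{proof}

Let $\cS_U$ be the space of real Schwartz functions $h$ whose Fourier transform $\hat h(k)=\int h(x)e^{-ikx}dx$ has compact support in $U$. These are our shift functions, compare \cite[Lemma 2.5]{Sev24}.

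\begin{lemma}\label{lem:CM}
Suppose that \ref{a:1} and \ref{a:2} hold. For every $h\in\cS_U^m$, the laws of $f$ and $f+h$ are equivalent. Moreover, the law of $f$ has full support in $C(\R,\R^m)$.
\end{lemma}

\begin{proof}
The Cameron--Martin space of $f_1$ consists of the real functions $\int e^{ikx}g(k)\rho(dk)$ with $g\in L^2(\rho)$. On a compact subset of $U$, Lebesgue measure has a bounded density with respect to $\rho$, so this space contains $\cS_U$. The first assertion is now the Cameron--Martin theorem \cite{Jan97}. It implies that the support of the law of $f$ is invariant under adding elements of $\cS_U^m$. A compactly supported measure annihilating $\cS_U$ has an entire Fourier transform that vanishes on the non-empty symmetric open set $U$, so it is zero. Hence $\cS_U$ is dense in $C(\R)$, which gives the second assertion.
\end{proof}

We next check that the Lyapunov exponent is positive. The argument is Kotani's \cite{Kot84,Kot85}, combined with a transfer matrix criterion in the style of Last \& Simon \cite{LS99}. We give it in full because our potentials are unbounded.

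\begin{lemma}\label{lem:positive}
In the setting of any of the three theorems, $\gamma(E)>0$ for almost every $E\in\R$.
\end{lemma}

\begin{proof}
We first observe that, for every $E_0\in\R$, the support of the law of $V$ contains a bounded function $v$ whose transfer matrices satisfy
\begin{equation}\label{eq:gap}
\|T_v(n,0;E)\|\to\infty\ \text{ as }n\to\infty,\text{ uniformly for $E$ near }E_0.
\end{equation}
In the Poisson case, take $v=\sum_{j\in\Z}u(\cdot-j\delta)$ with $\delta$ so small that $v\geq E_0+2$. In the other two cases, $V=F(f)$ where $F$ maps some segment homeomorphically onto an interval $J$. By Lemma~\ref{lem:CM}, the support contains all continuous $J$-valued functions. Pick $v_0\neq E_0$ in the interior of $J$. If $v_0>E_0$, take $v=v_0$. Otherwise take $v=v_0+\delta\cos(2x\sqrt{E_0-v_0})$ with $\delta$ small; the first gap of this Mathieu operator has endpoints $E_0\pm\delta/2+O(\delta^2)$.

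The function $\gamma\geq0$ is subharmonic on $\C$, being the decreasing limit of $2^{-n}\E\log\|T(2^n,0;z)\|$ (see \cite{CS83}), and $\gamma(\bar z)=\gamma(z)$. For $\eta>0$, both $m_+$ and $1/\Im m_+$ are integrable by \eqref{eq:weyl}. By the ergodic theorem, $r_{\psi_+}$ has exponential rate $\Re\E m_+(0;z)\leq0$, and by Oseledets' theorem this rate is $-\gamma(z)$. In particular, $\gamma$ is harmonic off $\R$. The Riccati equation gives $(\log\Im m_+)'=-\eta/\Im m_+-2\Re m_+$, whence
\begin{equation}\label{eq:kotani}
\E\big[1/\Im m_+(0;E+i\eta)\big]=2\gamma(E+i\eta)/\eta.
\end{equation}
Locally, $\gamma$ is a harmonic function plus the logarithmic potential of a finite measure on $\R$. So $\partial_\eta\gamma(E+i\eta)$ stays bounded as $\eta\downarrow0$, for almost every $E$. On $Z\coloneqq\{E\in\R:\gamma(E)=0\}$ we also have $\gamma(E+i\eta)\to0$, by upper semicontinuity. Thus \eqref{eq:kotani} stays bounded for almost every $E\in Z$. By the theorems of Fatou and Fubini, almost surely $m_+(0;E+i0)$ exists and has positive imaginary part for almost every $E\in Z$.

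For such $E$, let $\psi$ be the solution with $\psi(0)=1$ and $\psi'(0)=m_+(0;E+i0)$. Its real and imaginary parts have Wronskian $w(E)=\Im m_+(0;E+i0)>0$, so
$$w(E)\,\|T(y,x;E)\|\leq r_\psi(x)r_\psi(y).$$
Suppose that $|Z|>0$, and choose a bounded interval $I$ with $|I\cap Z|>0$ on which \eqref{eq:gap} holds. By ergodicity, there are almost surely $y_n\geq0$ such that $V(y_n+\cdot)$ is as close as we wish to $v$ on $[-1,n+1]$. We can thus arrange that $M_V(y_n)$ and $M_V(y_n+n)$ stay bounded, while $\inf_{E\in I}\|T(y_n+n,y_n;E)\|\to\infty$. But Lemma~\ref{lem:moment} with $s=0$, Fatou's lemma and the Cauchy--Schwarz inequality give
$$\sup_n\int_{I\cap Z}\frac{w(E)}{r_\psi(0)^2}\,\|T(y_n+n,y_n;E)\|\,dE<\infty,$$
a contradiction.
\end{proof}

The extra requirement \eqref{eq:stable2} costs only a null set of energies.

\begin{lemma}\label{lem:null}
In the setting of any of the three theorems, $|N(V)|=0$ almost surely.
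\end{lemma}

\begin{proof}
We treat $+\infty$; the other end is the same. By Lemma~\ref{lem:positive} and the theorems of Oseledets and Fubini, almost surely there is a solution $\psi_E$ satisfying \eqref{eq:stable1} for almost every $E$. Fix such $V$ and $E$, and normalize $\psi_+$ at $E+i\eta$ by $r_{\psi_+}(0)=1$, so that $\eta\int_0^\infty|\psi_+|^2\leq1$. Green's identity gives
$$|(\psi_E\psi_+'-\psi_E'\psi_+)(0)|=\eta\Big|\int_0^\infty\psi_E\psi_+\Big|\leq\eta^{1/2}\|\psi_E\|_{L^2(0,\infty)}.$$
So the initial data of $\psi_+$ converge projectively to those of $\psi_E$ as $\eta\downarrow0$. Lemma~\ref{lem:moment} and Fatou's lemma now yield $\int_IQ_{\psi_E}(y)\,dE\leq C\jp{y}M_V(y)^3$ for every bounded interval $I$. The right-hand side is integrable against $\jp{y}^{-\alpha}$ for every $\alpha>2$. Therefore \eqref{eq:stable2} holds for almost every $E$.
\end{proof}

The last lemma is what remains of spectral averaging in the absence of monotonicity. It is a form of the Birman--Solomyak formula \cite{BS75}. We derive it from the monotone case \cite[Section 4]{CH94}, which states that for self-adjoint $H$, bounded $D\geq0$, any vector $\varphi$ and any Borel set $A$,
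\begin{equation}\label{eq:averaging}
\int_0^1\big\|\mathbf 1_A(H+sD)D^{1/2}\varphi\big\|^2ds\leq C|A|\,\|\varphi\|^2.
\end{equation}

\begin{lemma}\label{lem:BS}
Let $V\in\cV$ and $\alpha>2$, and let $t\mapsto W_t$ be a $C^1$ path in $\cW_\alpha$. If $A$ is a bounded Borel set with $|A|=0$, then
$$\int\partial_tW_t(x)\,\mu_{V+W_t,x}(A)\,dx=0\quad\text{for almost every }t.$$
\end{lemma}

\begin{proof}
Fix $z$ with $\Im z>0$, and define a one-form on $\cW_\alpha$ by
$$\Omega_W(D)\coloneqq\int D(x)\,G_{V+W}(x,x;z)\,dx.$$
By \eqref{eq:weyl}, both $|G_{V+W}(x,x;z)|$ and $\int|G_{V+W}(x,y;z)|^2dy$ are at most $C(z)M_{V+W}(x)^3$. The resolvent identity then shows that $\Omega$ is $C^1$, and that the derivative of $\Omega_W(D)$ in a direction $\tilde D$ is
$$-\iint D(x)\,G_{V+W}(x,y;z)^2\,\tilde D(y)\,dx\,dy.$$
This is symmetric in $D$ and $\tilde D$. So $\Omega$ is closed, and its integral along $(W_t)_{a\leq t\leq b}$ depends only on $W_a$ and $W_b$. The imaginary part of that integral is $\int\Im z\,|E-z|^{-2}\xi(dE)$, where
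$$\xi(dE)\coloneqq\int_a^b\!\!\int\partial_tW_t(x)\,\mu_{V+W_t,x}(dE)\,dx\,dt.$$
We have $\int(1+E^2)^{-1}|\xi|(dE)<\infty$ by \eqref{eq:mass}. By Stieltjes inversion, $\xi$ also depends only on $W_a$ and $W_b$. We may therefore compute it along the two segments from $W_a$ to $\max\{W_a,W_b\}$ and from there to $W_b$. Each has a direction of constant sign, so it contributes nothing to $\xi(A)$, by \eqref{eq:trace} and by \eqref{eq:averaging} summed over an orthonormal basis. Hence $\xi(A)=0$ for all $a<b$, and we conclude by differentiating in $b$.
\end{proof}

\section{Proof of localization}\label{sec:proof}

Our task is to show that $N(V)$ carries no spectral weight. For $V\in\cV$ and a bounded Borel set $A$, we use the solutions from \eqref{eq:expansion} to define the \emph{density}, \emph{kinetic energy} and \emph{pressure} of the unstable states:
\begin{align*}
p_A(x)&\coloneqq\int_{A\cap N(V)}\sum_i\psi_{i,E}(x)^2\,\sigma_V(dE)=\mu_{V,x}(A\cap N(V)),\\
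q_A(x)&\coloneqq\int_{A\cap N(V)}\sum_i\psi_{i,E}'(x)^2\,\sigma_V(dE),\\
\tau_A(x)&\coloneqq\int_{A\cap N(V)}\sum_i\big(\psi_{i,E}'(x)^2+(E-V(x))\,\psi_{i,E}(x)^2\big)\,\sigma_V(dE).
\end{align*}
When $V$ is random, these processes are jointly stationary with the underlying field $f$ or point process $\omega$. By \eqref{eq:mass},
\begin{equation}\label{eq:bounds}
p_A+q_A\leq CM_V^3,\qquad|\tau_A(x)|\leq C\,\Theta_A(V(x+\cdot)),\quad\text{where }\Theta_A(V)\coloneqq M_V(0)\sigma_V(A)\leq CM_V(0)^4.
\end{equation}
If $A$ is compact, then $\Theta_A$ is upper semicontinuous on $\cV$. If $|A|=0$, then $\Theta_A$ vanishes at constant potentials, whose spectrum is absolutely continuous. Equation \eqref{eq:ode} gives
\begin{equation}\label{eq:pressure}
\tau_A=2q_A-\tfrac12p_A'',\qquad\text{and}\qquad\tau_A'=-V'p_A\ \text{ if }V\in C^1.
\end{equation}
Since $|p_A'|\leq p_A+q_A$ is integrable, stationarity implies $\E p_A''(0)=0$, and so
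\begin{equation}\label{eq:virial}
\E\tau_A(0)=2\,\E q_A(0).
\end{equation}

The plan is as follows. The lemmas above show that $p_A$ is orthogonal to the admissible variations of $V$; in mechanical terms, the unstable states exert no force. For speckle, the scaling $f\mapsto(1+t)f$ is a limit of such variations and it changes $V$ monotonically, which forces $p_A=0$. (Scaling vector fields were used for non-monotone Wegner estimates by Klopp \cite{Klo95}.) In the other two models, the absence of forces makes a corrected pressure constant in space. We can then evaluate it in a region where the potential is almost flat, and there it vanishes. By \eqref{eq:virial}, so does the kinetic energy.

We carry this out in two propositions. In the setting of Theorem~\ref{thm:speckle}, we write $F=\lambda|\cdot|^2$.

\begin{proposition}\label{prop:force}
Let $A$ be a bounded Borel set. In the setting of Theorem~\ref{thm:speckle} or~\ref{thm:general}, almost surely
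\begin{equation}\label{eq:force}
\int h(x)\cdot\nabla F(f(x))\,p_A(x)\,dx=0\quad\text{for all }h\in\cS_U^m.
\end{equation}
In the setting of Theorem~\ref{thm:poisson}, almost surely
\begin{equation}\label{eq:forceP}
\int u'(x-X)\,p_A(x)\,dx=0\quad\text{for all }X\in\omega.
\end{equation}
\end{proposition}

\begin{proof}
Fix $h\in\cS_U^m$ and denote the integral in \eqref{eq:force} by $\Phi(f)$. Almost surely, $f$ grows more slowly than any power, and then $W_t=F(f+th)-F(f)$ is a $C^1$ path in $\cW_3$. By Lemmas~\ref{lem:equiv} and~\ref{lem:null}, $A\cap N(V+W_t)$ is a null set that does not depend on $t$. Applying Lemma~\ref{lem:BS} to this set, we find that almost surely $\Phi(f+th)=0$ for almost every $t$. By Fubini's theorem, there is a deterministic $t$ with $\Phi(f+th)=0$ almost surely. Lemma~\ref{lem:CM} then gives $\Phi(f)=0$ almost surely. This holds simultaneously for all $h$ in a countable subset of $\cS_U^m$ that is dense in the Schwartz topology. As $\nabla F(f)p_A$ is polynomially bounded, \eqref{eq:force} follows.

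For \eqref{eq:forceP} we use the Mecke formula \cite[Theorem 4.1]{LP17}: if $\nu$ is the intensity of $\omega$ and $g\geq0$ is measurable, then
$$\E\sum_{X\in\omega}g(X,\omega)=\nu\int\E\,g(t,\omega\cup\{t\})\,dt.$$
The potential of $\omega\cup\{t\}$ is $V+u+W_t$, where $W_t=u(\cdot-t)-u$ is a $C^1$ path in $\cW_\alpha$ for $2<\alpha<\beta$. Its set of unstable energies does not depend on $t$, by Lemma~\ref{lem:equiv}. This set is almost surely null, by Lemma~\ref{lem:null} and the Mecke formula. Lemma~\ref{lem:BS} now shows that, for almost every $(t,\omega)$, the identity in \eqref{eq:forceP} holds for the point $t$ of the configuration $\omega\cup\{t\}$. Using the Mecke formula again, the expected number of points of $\omega$ at which it fails is zero.
\end{proof}

\begin{proposition}\label{prop:weight}
In the setting of any of the three theorems, $\sigma_V(N(V))=0$ almost surely.
\end{proposition}

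\begin{proof}
Fix a bounded interval $I$. It is enough to show that $p_I(0)=0$ almost surely, or that $q_I(0)=0$ almost surely. Indeed, by stationarity and continuity, $p_I$ or $q_I$ then vanishes identically. If $\sigma_V(I\cap N(V))$ were positive, some non-zero $\psi_{i,E}$ would be constant, and so $V$ would be constant. By ergodicity and Lemma~\ref{lem:positive}, this has probability zero.

\medskip\noindent\emph{Speckle potentials.}
Choose even $h_n\in\cS_U$ with $0\leq\hat h_n\leq1$ and $\hat h_n\to\mathbf 1_U$ pointwise. By \ref{a:2}, $(h_n*f_1)(0)\to f_1(0)$ in $L^2$. By \eqref{eq:force}, $\int h_nf_1p_I=0$ almost surely. Multiplying by $f_1(0)$ and using stationarity, we get
$$0=\int h_n(x)\,\E\big[f_1(0)f_1(x)p_I(x)\big]\,dx=\E\big[(h_n*f_1)(0)\,f_1(0)\,p_I(0)\big]\longrightarrow\E\big[f_1(0)^2p_I(0)\big].$$
The limit is justified because $f_1(0)p_I(0)\in L^2$ by \eqref{eq:bounds}. Since $f_1(0)\neq0$ almost surely, $p_I(0)=0$ almost surely.

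\medskip\noindent\emph{Poisson potentials.}
Let $A\subset I$ be Borel. For $X\in\omega$, \eqref{eq:forceP} allows us to set
$$j_X(x)\coloneqq\int_{-\infty}^xu'(s-X)\,p_A(s)\,ds=-\int_x^\infty u'(s-X)\,p_A(s)\,ds.$$
We use the first expression when $X>x$ and the second when $X\leq x$. Since $p_A\leq CM_V^3$, we obtain
\begin{equation}\label{eq:j}
j_X(x)=O(\jp{X}^{1-\beta+\delta})\quad\text{for every }\delta>0,
\end{equation}
locally uniformly in $x$, with a random constant. As $\beta>2$, the series $\sum_Xj_X$ converges, and its derivative is $V'p_A$. By \eqref{eq:pressure}, $\tau_A+\sum_Xj_X$ is constant in $x$. By ergodicity, it almost surely equals its expectation, which we call $\Pi(A)$:
\begin{equation}\label{eq:PiP}
\Pi(A)=\tau_A(0)+\sum_{X>0}\int_{-\infty}^0u'(s-X)\,p_A(s)\,ds-\sum_{X\leq0}\int_0^\infty u'(s-X)\,p_A(s)\,ds.
\end{equation}
To compute this expectation, translate $s$ to the origin, integrate over $s$, and use \eqref{eq:virial}. We find
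$$\Pi(A)=2\,\E q_A(0)+\E\Big[p_A(0)\sum_{X\in\omega}Xu'(-X)\Big].$$
All the integrals converge absolutely, because $xu'(x)$ is bounded and integrable. Both terms are non-negative, so $\Pi$ is a finite measure on $I$ with $\Pi(I)\geq2\,\E q_I(0)$.

Almost surely, the right-hand side of \eqref{eq:PiP} is a finite signed measure in $A$, carried by the null set $N(V)$, and it agrees with $\Pi$ on all intersections of $I$ with rational intervals. Therefore $\Pi$ is singular. By inner regularity, it remains to prove that $\Pi(A)=0$ for each deterministic compact $A\subset I$ with $|A|=0$.

The law of $\omega_n\coloneqq\omega\setminus[-n,n]$ is absolutely continuous with respect to that of $\omega$. Hence \eqref{eq:PiP} holds almost surely for $\omega_n$, with the same left-hand side. The corresponding potentials satisfy $0\leq V_n\leq V$, and $V_n\to0$ locally uniformly. The first property makes \eqref{eq:j} uniform in $n$, so the two sums tend to $0$. The second gives $\limsup\Theta_A(V_n)\leq\Theta_A(0)=0$, so the first term tends to $0$ by \eqref{eq:bounds}. Thus $\Pi=0$, and $q_I(0)=0$ almost surely.

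\medskip\noindent\emph{General functions of a Gaussian process.}
Here we set $\Pi(A)\coloneqq\E\tau_A(0)=2\,\E q_A(0)$ for Borel $A\subset I$, and again we must prove that $\Pi=0$. Note that $f$ is almost surely $C^1$, by \ref{a:3}. We begin with a substitute for \eqref{eq:PiP}.

Below, $L$ and $\ell$ range over $\{1,2,4,\dots\}$. Let
$$K_L\coloneqq\{k:\ |k|\leq L^2,\ \dist(k,U^c)\geq2/L\}.$$
Splitting the spectral representation of $f$ according to $K_L$ and its complement, we write $f=f^L+g^L$ with independent stationary Gaussian summands. Almost surely, $f^L$ is smooth, its derivatives are polynomially bounded, and its Fourier transform is supported in $K_L$. By Jensen's inequality, the moments of the local suprema of $f^L$ and $g^L$ are bounded by those of $f$. By \ref{a:3},
\begin{equation}\label{eq:edge}
\E|g^L(0)|^2+\E|(g^L)'(0)|^2\leq CL^{-2-2\varepsilon}.
\end{equation}

Fix a real Schwartz function $a$ with $\int a=1$, $a(0)\neq0$ and $\hat a$ supported in $[-1,1]$. Put $a_L=L^{-1}a(\cdot/L)$ and $b(x)=\int_{-\infty}^x(a_1-a_2)$. Then $b$ is a Schwartz function, $\hat b$ is supported in $[-1,1]$, and $b(\cdot/L)$ has derivative $a_L-a_{2L}$. In particular $b(\cdot/L)(f^L)'\in\cS_U^m$. Integrating by parts, and using \eqref{eq:pressure} and then \eqref{eq:force}, we obtain
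\begin{equation}\label{eq:dyadic}
\int(a_L-a_{2L})\,\tau_A=\int b(x/L)\,f'\cdot\nabla F(f)\,p_A\,dx=\int b(x/L)\,(g^L)'\cdot\nabla F(f)\,p_A\,dx.
\end{equation}
By \eqref{eq:bounds}, \eqref{eq:edge} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:error}
\E\int|b(x/L)|\,|(g^L)'|\,|\nabla F(f)|\,p_I\,dx\leq CL\cdot L^{-1-\varepsilon}=CL^{-\varepsilon}.
\end{equation}
The mean ergodic theorem gives
\begin{equation}\label{eq:limit}
\int a_L\tau_A\longrightarrow\Pi(A)\quad\text{as }L\to\infty
\end{equation}
in $L^2$. Since \eqref{eq:error} is summable over dyadic $L$, the convergence is also almost sure, and
$$\Pi(A)=\int a_1\tau_A-\sum_L\int b(x/L)\,(g^L)'\cdot\nabla F(f)\,p_A\,dx.$$
By \eqref{eq:error}, the right-hand side is almost surely a finite signed measure in $A$, carried by $N(V)$. As in the Poisson case, we deduce that $\Pi$ is singular. So we may assume that $A$ is compact with $|A|=0$.

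We now flatten the potential by a second Cameron--Martin shift. Fix $\ell$ and let $\chi=a/a(0)$. For $n\geq\ell$, the random function $\chi(\cdot/n)f^\ell$ belongs to the space of $\R^m$-valued Schwartz functions with Fourier support in $K_{2\ell}$. Fix a countable subset of this space that is dense for the supremum norm, and let $h_n$ be its first element such that
$$\|h_n+\chi(\cdot/n)f^\ell\|_\infty\leq1/n.$$
Since $h_n$ takes countably many values, Lemma~\ref{lem:CM} shows that the law of $f+h_n$ is absolutely continuous with respect to that of $f$. Hence \eqref{eq:force} and \eqref{eq:limit} hold almost surely for $f+h_n$, with the same constant $\Pi(A)$. Let $\tau_A^n$ be the pressure associated with $F(f+h_n)$.

For $L\geq2\ell$ we have $b(\cdot/L)(f^L+h_n)'\in\cS_U^m$. So \eqref{eq:dyadic} holds for $f+h_n$ with the same $g^L$. Moreover $|f+h_n|\leq|f|+C|f^\ell|+1$, so every moment of $\sup_{[x-1,x+1]}|f+h_n|$ is bounded uniformly in $x$, $n$ and $\ell$. Thus \eqref{eq:error} also holds for $f+h_n$, with a constant independent of $n$ and $\ell$. Summing over $L\geq2\ell$ gives
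$$\Pi(A)\leq\int|a_{2\ell}(x)|\,\E|\tau_A^n(x)|\,dx+C\ell^{-\varepsilon}.$$
As $n\to\infty$, $f+h_n$ converges locally uniformly to the stationary process $g^\ell$. By \eqref{eq:bounds}, the upper semicontinuity of $\Theta_A$ and the uniform moment bounds, we obtain
$$\Pi(A)\leq C\,\E\,\Theta_A(F(g^\ell))+C\ell^{-\varepsilon}.$$
Finally, \eqref{eq:edge} implies that $g^\ell\to0$ locally uniformly in probability as $\ell\to\infty$. Semicontinuity and the moment bounds then give $\Pi(A)\leq C\,\Theta_A(F(0))=0$, because $F(0)$ is a constant potential. Thus $\Pi=0$, and $q_I(0)=0$ almost surely.
\end{proof}

It remains to pass from stable energies to eigenfunctions.

\begin{proof}[Proof of Theorems~\ref{thm:speckle}, \ref{thm:general} and \ref{thm:poisson}]
By Proposition~\ref{prop:weight}, we may fix $V\in\cV$ with $\sigma_V(N(V))=0$. By \eqref{eq:mass}, $\int\mu_{V,x}(I)\jp{x}^{-2}dx<\infty$ for every bounded interval $I$. In view of \eqref{eq:expansion}, for $\sigma_V$-almost every $E$ there is a solution $\psi\neq0$ with $\int\psi^2\jp{x}^{-2}dx<\infty$, and $r_\psi$ is then polynomially bounded by \eqref{eq:local}. If moreover $E\notin N(V)$, the Wronskian of $\psi$ with the solution in \eqref{eq:stable1} tends to $0$ at $+\infty$, so the two solutions are proportional. The same holds at $-\infty$.

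Therefore $\sigma_V$-almost every $E$ is an eigenvalue, with an eigenfunction that decays at rate $\gamma(E)>0$ at both ends. There are only countably many eigenvalues, so $\sigma_V$ is purely atomic and $H_V$ has an orthonormal basis of eigenfunctions. Every eigenvalue is simple and is an atom of $\sigma_V$, so the decay holds for all eigenfunctions.
\end{proof}

\end{document}
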